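\documentclass[11pt, letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\II}{\mathrm{II}}

\title[Free boundary minimal hypersurfaces and Ricci curvature]{Stress tensors and the isoperimetric ratio of free boundary minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^{n+1}$ be a compact manifold with nonnegative Ricci curvature and strictly convex boundary. By a theorem of White, minimal hypersurfaces in $M$ satisfy $|\Sigma|\le C|\partial\Sigma|$, with a constant that depends on the metric in an unspecified way. We prove that for free boundary minimal hypersurfaces one can take $C=2/\bar H$, where $\bar H$ is the average mean curvature of $\partial M$. No bound on the sectional curvature or the volume is assumed. The estimate follows from a sharp quadratic inequality of Bonnesen type for the ratio $|\partial\Sigma|/|\Sigma|$. In dimension three it bounds the area of an embedded free boundary minimal surface by its genus and the convexity of $\partial M$ alone.
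\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},g)$, $n\ge1$, be a compact connected Riemannian manifold with nonempty smooth boundary and outward unit normal $\nu$. The second fundamental form, the mean curvature and the average mean curvature of $\partial M$ are
\begin{align*}
\II(X,Y)=\langle\nabla_X\nu,Y\rangle,\qquad H=\tr\II,\qquad \bar H=\frac1{|\partial M|}\int_{\partial M}H .
\end{align*}
The boundary is convex if $\II\ge0$, and strictly convex if $\II>0$.

A \emph{free boundary hypersurface} is a smooth immersion $F:\Sigma^n\to M$ of a nonempty compact manifold such that $F^{-1}(\partial M)=\partial\Sigma$ and the outward conormal of $\partial\Sigma$ equals $\nu$. It need not be connected or two-sided, and areas are counted with multiplicity. If $\Sigma$ is minimal and $M$ is the Euclidean unit ball, the first variation formula gives $|\partial\Sigma|=n|\Sigma|$.

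White \cite{White} characterized the compact mean convex manifolds in which minimal hypersurfaces satisfy a linear isoperimetric inequality
\begin{align}\label{linear}
|\Sigma|\le C\,|\partial\Sigma| .
\end{align}
His criterion is met when $\Ric\ge0$ and $\partial M$ is strictly convex. Fraser and Li \cite{FL} use this fact to pass from a bound on boundary length to a bound on area in their compactness theorem for free boundary minimal surfaces. Their length bound is explicit. Their area bound is not, because the constant in (\ref{linear}) comes from a compactness argument in the fixed manifold $M$. This leaves the following question.

\begin{ques}\label{question}
Suppose that $\Ric\ge0$ and $\II\ge k>0$. Do free boundary minimal hypersurfaces satisfy (\ref{linear}) with a constant that depends only on $n$ and $k$?
\end{ques}

\begin{rmk}
For closed surfaces the corresponding area estimate is universal. Choi and Wang \cite{CW} bound the area of an embedded minimal surface in a closed simply connected $3$-manifold by its genus and a positive lower bound on the Ricci curvature.
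\end{rmk}

If the sectional curvature is nonnegative, the answer is classical. With $d$ the distance to $\partial M$, Hessian comparison shows that $(1-kd)^2/(2k)$ has Hessian at least $kg$ in the barrier sense, and (\ref{linear}) holds with $C=1/(nk)$. A Ricci bound controls only the full Laplacian of $d$, whereas the first variation formula needs the trace of its Hessian on hyperplanes. Similarly, the sharp Sobolev inequalities for submanifolds of Brendle \cite{Brendle} and Ma--Wu \cite{MW} assume nonnegative sectional or intermediate Ricci curvature. The closest result under a Ricci bound is the recent $L^2$ Michael--Simon inequality of Deng \cite{Deng}. It concerns closed hypersurfaces in complete manifolds with $\Ric\ge0$ and Euclidean volume growth, and it does not give an estimate in terms of $|\partial\Sigma|$.

In this paper we answer Question \ref{question} affirmatively. In fact we confine the ratio $|\partial\Sigma|/|\Sigma|$ between the roots of a quadratic polynomial determined by $M$.

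\begin{thm}\label{thm-main}
Suppose that $(M^{n+1},g)$ has $\Ric\ge0$ and convex boundary. Let $\Sigma$ be a free boundary minimal hypersurface, and put $t=|\partial\Sigma|/|\Sigma|$. Then
\begin{align}\label{main}
\frac{n+1}{n}\,|M|\,t^2-2\,|\partial M|\,t+\int_{\partial M}H\le0 .
\end{align}
In particular, if $\bar H>0$, then
\begin{align}\label{main-linear}
|\Sigma|<\frac{2}{\bar H}\,|\partial\Sigma| .
\end{align}
If $\partial M$ is strictly convex and $\Sigma$ is embedded, equality holds in (\ref{main}) if and only if $M$ is a Euclidean ball.
\end{thm}

Thus $C=2/(nk)$ works in Question \ref{question}, and it suffices to bound the mean curvature of $\partial M$ on average. The number $2$ in (\ref{main-linear}) cannot be replaced by anything smaller than $\pi/2$; see Example \ref{ex-flat}.

Combined with known bounds for the first Steklov eigenvalue, the theorem gives the free boundary counterpart of the Choi--Wang area estimate.

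\begin{cor}\label{cor-area}
Suppose that $M^3$ is orientable, $\Ric\ge0$ and $\II\ge k>0$. A connected orientable embedded free boundary minimal surface of genus $\gamma$ with $b$ boundary components satisfies
\begin{align*}
|\Sigma|<\frac{4\pi}{k^2}\,\min\{\gamma+b,\ 4(\gamma+1)\}.
\end{align*}
\end{cor}

Inequality (\ref{main}) has Euclidean predecessors. In terms of $\rho=n/t$ it reads
\begin{align*}
(n+1)|M|-2\rho\,|\partial M|+\frac{\rho^2}{n}\int_{\partial M}H\le0 .
\end{align*}
For a convex domain in the plane this is Bonnesen's inequality $|M|-\rho|\partial M|+\pi\rho^2\le0$, with $2\rho$ the length of a double normal; see \cite{Osserman}. For a convex body in $\mathbb R^{n+1}$ and a flat $\Sigma$, it follows from the classical quadratic inequalities for the mixed volumes of the body, a ball and a segment \cite[Chapter 7]{Schneider}. Theorem \ref{thm-main} allows both $M$ and $\Sigma$ to be curved.

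\begin{rmk}
White's inequality also applies to hypersurfaces with arbitrary boundary, in manifolds that are only mean convex. We do not obtain a universal constant in that generality. Our proof uses both the convexity of $\partial M$ and the orthogonality of $\Sigma$; see Remark \ref{rmk-limits}.
\end{rmk}

The proof rests on the Neumann problem
\begin{align}\label{formal}
\Delta v=\lambda\,\delta_\Sigma+\mu\quad\text{in }M,\qquad \partial_\nu v=1\quad\text{on }\partial M,
\end{align}
where $\delta_\Sigma$ is the area measure of $\Sigma$ and $\lambda,\mu$ are constants. The Hessian of $v$ has the singular part $\lambda\,\xi\otimes\xi\,\delta_\Sigma$, with $\xi$ the unit normal of $\Sigma$. Since this part has rank one, its square drops out of the expression $(\Delta v)^2-|\nabla^2v|^2$ in Reilly's formula. What remains on $\Sigma$ is $2\lambda\dv_\Sigma\nabla v$, and by the first variation formula its integral is $2\lambda|\partial\Sigma|$. Optimizing in $\lambda$ gives (\ref{main}).

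The case $\lambda=0$ is Reilly's proof of Minkowski's quadratic inequality \cite{Reilly80}, developed further by Kolesnikov and Milman \cite{KM}. Reilly's formula was used on the two sides of a minimal hypersurface in \cite{CW,FL}. The cancellation of the second fundamental form of $\Sigma$ in the Bochner formula for a potential of the area measure is the mechanism of Deng's paper \cite{Deng}. What we add is that constant Neumann data fix the first variation term exactly, so that no estimate for $\nabla v$ on $\Sigma$ is needed. To avoid corners and self-intersections, we replace $\Sigma$ by smooth stress tensors and pass to a limit.

\medskip
\textbf{Outline of the paper.} Section \ref{sect-examples} recalls Reilly's formula and discusses sharpness. Section \ref{sect-smooth} proves an integral identity for smooth stress tensors. Section \ref{sect-approx} approximates hypersurfaces by such tensors, with the construction deferred to Appendix \ref{appendix}. Section \ref{sect-proof} proves Theorem \ref{thm-main}, an extension to constant mean curvature, and Corollary \ref{cor-area}.

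\section{Reilly's formula and examples}\label{sect-examples}

We write $\nabla^\top$ and $\Delta^\top$ for the gradient and Laplacian of $\partial M$. Reilly's formula \cite{Reilly77} states that every $v\in C^\infty(M)$ satisfies
\begin{align*}
\int_M\big((\Delta v)^2&-|\nabla^2v|^2-\Ric(\nabla v,\nabla v)\big)\\
&=\int_{\partial M}\big(2\,\partial_\nu v\,\Delta^\top v+H(\partial_\nu v)^2+\II(\nabla^\top v,\nabla^\top v)\big).
\end{align*}
When $\partial_\nu v=1$, the first boundary term integrates to zero, and so
\begin{align}\label{reilly}
\begin{split}
\int_M\big((\Delta v)^2-|\nabla^2v|^2\big)&=\int_{\partial M}H+\int_M\Ric(\nabla v,\nabla v)\\
&\quad+\int_{\partial M}\II(\nabla^\top v,\nabla^\top v).
\end{split}
\end{align}
Assume that $\Ric\ge0$ and $\II\ge0$. Taking $\Delta v$ constant gives Reilly's inequality \cite{Reilly80}
\begin{align*}
q:=\frac{(n+1)\,|M|}{n\,|\partial M|^2}\int_{\partial M}H\le1 .
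\end{align*}
The polynomial in (\ref{main}) therefore has real roots, and (\ref{main}) is equivalent to
\begin{align}\label{two-sided}
\left|\frac{(n+1)\,|M|}{n\,|\partial M|}\cdot\frac{|\partial\Sigma|}{|\Sigma|}-1\right|\le\sqrt{1-q}.
\end{align}
The lower bound contained in (\ref{two-sided}) is $t\ge\bar H/(1+\sqrt{1-q})$.

\begin{exmp}\label{ex-ball}
In the Euclidean ball of radius $r$ we have $q=1$. The first variation formula for the position vector gives $n|\Sigma|=r|\partial\Sigma|$. Hence equality holds in (\ref{main}) for every free boundary minimal hypersurface.
\end{exmp}

\begin{exmp}
Let $M\subset\mathbb R^{n+1}$ be the convex hull of two unit balls with centers at distance $L$, and let $\Sigma$ be the unit disc halfway between the centers. Then $t=n$. With $\omega_j$ the volume of the unit $j$-ball,
\begin{gather*}
|M|=\omega_{n+1}+\omega_nL,\qquad |\partial M|=(n+1)\omega_{n+1}+n\omega_nL,\\
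\int_{\partial M}H=n(n+1)\omega_{n+1}+n(n-1)\omega_nL .
\end{gather*}
The left side of (\ref{main}) vanishes for every $L$. This body is only $C^{1,1}$, but it is a Hausdorff limit of smooth convex bodies with the same symmetries, and all the quantities above converge. So the right side of (\ref{two-sided}) is optimal for each $q\in(1-n^{-2},1]$.
\end{exmp}

\begin{exmp}\label{ex-flat}
Let $M$ be the ellipsoid with semiaxes $(1,\dots,1,\delta)$, and let $\Sigma$ be its equatorial unit disc. As $\delta\to0$ we have $|\partial M|\to2\omega_n$ and $\int_{\partial M}H\to\pi n\omega_n$. Therefore $\bar H|\Sigma|/|\partial\Sigma|\to\pi/2$.
\end{exmp}

\begin{rmk}
Codimension one is essential, as in \cite{Deng}. A large tubular neighborhood of the zero section of the Eguchi--Hanson space is Ricci flat and strictly convex, and it contains a closed minimal surface of codimension two.
\end{rmk}

\section{Smooth stress tensors}\label{sect-smooth}

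\begin{defn}
A smooth symmetric $2$-tensor $T$ on $M$ is \emph{admissible} if $\tr T\ge\sqrt n\,|T|$ at every point. Its \emph{mass} and \emph{boundary force} are
\begin{align*}
m(T)=\frac1n\int_M\tr T,\qquad \beta(T)=\int_{\partial M}T(\nu,\nu).
\end{align*}
\end{defn}

By the triangle inequality, admissibility defines a convex cone at each point. This cone contains $g$ and every projection $g-e\otimes e$ with $|e|=1$.

For symmetric $2$-tensors $S,S'$ and $T$, set
\begin{align*}
Q(S,S')=\tr S\,\tr S'-\langle S,S'\rangle,\qquad Q(S)=Q(S,S),\qquad \hat T=\frac{\tr T}{n}\,g-T .
\end{align*}

\begin{lem}\label{lem-algebra}
We have $\tr\hat T=\frac1n\tr T$ and $Q(\hat T,S)=\langle T,S\rangle$ for every $S$. If $T$ is admissible, then $Q(\hat T)\ge0$.
\end{lem}

\begin{proof}
The first claim follows from $\tr g=n+1$. It gives $(\tr\hat T)g-\hat T=T$, which is the second claim. Taking $S=\hat T$, we find $Q(\hat T)=\frac1n(\tr T)^2-|T|^2$.
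\end{proof}

Given $T$ and $\lambda\in\mathbb R$, put
\begin{align}\label{def-mu}
\mu=\frac{|\partial M|-\lambda\,m(T)}{|M|}.
\end{align}
This is the compatibility condition for the Neumann problem
\begin{align}\label{neumann}
\Delta v=\frac\lambda n\tr T+\mu\ \text{ in }M,\qquad\partial_\nu v=1\ \text{ on }\partial M,\qquad\int_Mv=0,
\end{align}
which therefore has a unique smooth solution. By Lemma \ref{lem-algebra}, the tensor
\begin{align*}
E=\nabla^2v-\lambda\hat T-\frac{\mu}{n+1}\,g
\end{align*}
is trace free. Define
\begin{align*}
\mathcal D&=\int_M\big(|E|^2+\Ric(\nabla v,\nabla v)\big)+\int_{\partial M}\II(\nabla^\top v,\nabla^\top v),\\
\mathcal R&=\int_M\langle\dv T,\nabla v\rangle-\int_{\partial M}T(\nu,\nabla^\top v).
\end{align*}

\begin{prop}\label{prop-identity}
For every smooth symmetric $2$-tensor $T$ and every $\lambda\in\mathbb R$,
\begin{align}\label{identity}
\frac{n}{n+1}\,\mu^2|M|+2\lambda\,\beta(T)-\int_{\partial M}H=\mathcal D+\lambda^2\int_MQ(\hat T)+2\lambda\,\mathcal R .
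\end{align}
\end{prop}

\begin{proof}
Since $E$ is trace free,
\begin{align*}
Q(\nabla^2v-\lambda\hat T)=Q\Big(E+\frac\mu{n+1}\,g\Big)=\frac{n}{n+1}\,\mu^2-|E|^2 .
\end{align*}
Expanding the left side and using Lemma \ref{lem-algebra}, we obtain
\begin{align}\label{pointwise}
Q(\nabla^2v)=\frac{n}{n+1}\,\mu^2-|E|^2+2\lambda\langle T,\nabla^2v\rangle-\lambda^2Q(\hat T).
\end{align}
On $\partial M$ we have $\nabla v=\nu+\nabla^\top v$. The divergence theorem then gives
\begin{align*}
\int_M\langle T,\nabla^2v\rangle=\int_{\partial M}T(\nu,\nabla v)-\int_M\langle\dv T,\nabla v\rangle=\beta(T)-\mathcal R .
\end{align*}
Now integrate (\ref{pointwise}) and evaluate its left side by (\ref{reilly}).
\end{proof}

\section{Hypersurfaces as limits of stress tensors}\label{sect-approx}

In this section $\Sigma$ is a free boundary hypersurface of one of two kinds.
\begin{itemize}
\item[(a)] $\Sigma$ is minimal. In this case we put $h=0$ and $W=\emptyset$.
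\item[(b)] $\Sigma$ is embedded, and $M\setminus\Sigma$ is the disjoint union of two relatively open sets $\Omega$ and $W$ that lie on opposite sides of $\Sigma$ at each of its points. The mean curvature $\dv_\Sigma\xi$ is a constant $h\ge0$, where $\xi$ is the unit normal pointing into $W$.
\end{itemize}
Set
\begin{align}\label{m0}
m_0=|\Sigma|+\frac{n+1}{n}\,h\,|W|,\qquad\beta_0=|\partial\Sigma|+h\,|\partial M\cap W| .
\end{align}
Below, $C$ denotes constants that may depend on $M$, $g$, $\Sigma$ and $\lambda$, but not on $\epsilon$. None of them appears in the final inequality.

\begin{lem}\label{lem-approx}
For all small $\epsilon>0$ there are admissible tensors $T_\epsilon$ such that:
\begin{itemize}
\item[(i)] $\|T_\epsilon\|_{L^2(M)}\le C\epsilon^{-1/2}$, and $\int_M|T_\epsilon||\varphi|\le C\|\varphi\|_{W^{1,1}(M)}$ for all $\varphi\in C^1(M)$;
\item[(ii)] $\|\dv T_\epsilon\|_{L^2(M)}+\|(T_\epsilon\nu)^\top\|_{L^2(\partial M)}\le C\epsilon^{1/2}$;
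\item[(iii)] $\beta(T_\epsilon)\to\beta_0$, and for every $\varphi\in C^0(M)$,
\begin{align*}
\frac1n\int_M\varphi\,\tr T_\epsilon\to\int_\Sigma\varphi+\frac{n+1}{n}\,h\int_W\varphi;
\end{align*}
\item[(iv)] $T_\epsilon=h\,\mathbf 1_W\,g$ outside the $C\epsilon$-neighborhood of $\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
We average the tangential projections of nearby copies of $\Sigma$. The details are in Appendix \ref{appendix}.
\end{proof}

Fix $\lambda\in\mathbb R$, and let $\mu_\epsilon,v_\epsilon,E_\epsilon,\mathcal D_\epsilon,\mathcal R_\epsilon$ be the objects that Section \ref{sect-smooth} associates with $T_\epsilon$ and $\lambda$.

\begin{lem}\label{lem-error}
We have $\|v_\epsilon\|_{H^1(M)}\le C$ and $|\mathcal R_\epsilon|\le C\epsilon^{1/4}$.
\end{lem}

\begin{proof}
Multiply (\ref{neumann}) by $v_\epsilon$ and integrate. Since $v_\epsilon$ has mean zero, the trace inequality and Lemma \ref{lem-approx}(i) give
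\begin{align*}
\int_M|\nabla v_\epsilon|^2=\int_{\partial M}v_\epsilon-\frac\lambda n\int_Mv_\epsilon\tr T_\epsilon\le C\|v_\epsilon\|_{H^1(M)} .
\end{align*}
The first claim follows from the Poincar\'e inequality.

By Lemma \ref{lem-approx}(iii), the numbers $\mu_\epsilon$ are bounded. The $H^2$ estimate for the Neumann problem therefore yields
\begin{align*}
\|v_\epsilon\|_{H^2(M)}\le C\big(1+\|T_\epsilon\|_{L^2(M)}\big)\le C\epsilon^{-1/2}.
\end{align*}
Let $Z$ be a smooth extension of $\nu$ to $M$. The divergence theorem for $|\nabla v_\epsilon|^2Z$ gives
\begin{align*}
\|\nabla v_\epsilon\|^2_{L^2(\partial M)}\le C\|v_\epsilon\|_{H^1(M)}\|v_\epsilon\|_{H^2(M)}\le C\epsilon^{-1/2}.
\end{align*}
By Lemma \ref{lem-approx}(ii) and the Cauchy--Schwarz inequality, $|\mathcal R_\epsilon|\le C\epsilon^{1/2}+C\epsilon^{1/2}\epsilon^{-1/4}$.
\end{proof}

\section{Proof of the main theorem}\label{sect-proof}

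\subsection{The quadratic inequality}
We prove (\ref{main}) together with its extension to constant mean curvature.

\begin{thm}\label{thm-general}
Suppose that $\Ric\ge0$ and $\II\ge0$. Let $\Sigma$ be as in (a) or (b) of Section \ref{sect-approx}. Then (\ref{main}) holds for $t=\beta_0/m_0$, where $m_0$ and $\beta_0$ are given by (\ref{m0}).
\end{thm}

\begin{proof}
Choose
\begin{align}\label{lambda}
\lambda=\frac1{m_0}\Big(|\partial M|-\frac{n+1}{n}\,|M|\,t\Big).
\end{align}
By Lemma \ref{lem-approx}(iii), $m(T_\epsilon)\to m_0$ and $\beta(T_\epsilon)\to tm_0$. Hence $\mu_\epsilon\to\mu_0:=\frac{n+1}{n}\,t$ by (\ref{def-mu}). The left side of (\ref{identity}) for $T=T_\epsilon$ converges to
\begin{align*}
\frac{n+1}{n}\,|M|\,t^2+2t\Big(|\partial M|-\frac{n+1}{n}\,|M|\,t\Big)-\int_{\partial M}H .
\end{align*}
On the right side, $Q(\hat T_\epsilon)\ge0$ by Lemma \ref{lem-algebra}, and $\mathcal R_\epsilon\to0$ by Lemma \ref{lem-error}. Therefore
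\begin{align}\label{deficit}
2\,|\partial M|\,t-\frac{n+1}{n}\,|M|\,t^2-\int_{\partial M}H\ge\limsup_{\epsilon\to0}\mathcal D_\epsilon .
\end{align}
The curvature assumptions give $\mathcal D_\epsilon\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

1. Inequality (\ref{main}) is case (a) of Theorem \ref{thm-general}. If $\bar H>0$, it forces $t>0$, and then $2|\partial M|\,t>\int_{\partial M}H$. This is (\ref{main-linear}). Equality holds in (\ref{main}) for Euclidean balls by Example \ref{ex-ball}.

2. Assume now that $\II>0$, that $\Sigma$ is embedded, and that equality holds in (\ref{main}). Then $\partial\Sigma\ne\emptyset$, because $t>0$. Take $\lambda$ as in (\ref{lambda}). By (\ref{deficit}), $\mathcal D_\epsilon\to0$. By Lemma \ref{lem-error}, a subsequence of $v_\epsilon$ converges weakly in $H^1(M)$ to a function $v$. By Lemma \ref{lem-approx}(iii), $v$ solves (\ref{formal}) in the sense that
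\begin{align}\label{weak}
\int_M\langle\nabla v,\nabla\varphi\rangle=\int_{\partial M}\varphi-\lambda\int_\Sigma\varphi-\mu_0\int_M\varphi\qquad\text{for all }\varphi\in C^\infty(M).
\end{align}
On a compact subset of $M\setminus\Sigma$ we have $T_\epsilon=0$ for small $\epsilon$. Interior and boundary estimates for the Neumann problem show that the convergence is smooth there. Since $\mathcal D_\epsilon\to0$ and $\II>0$, it follows that
\begin{align}\label{limit}
\nabla^2v=c\,g\ \text{ on }M\setminus\Sigma,\qquad\nabla v=\nu\ \text{ on }\partial M\setminus\Sigma,
\end{align}
where $c=\mu_0/(n+1)>0$.

3. We claim that $\lambda=0$. Fix $p\in\partial\Sigma$, and choose a coordinate half ball around $p$ which $\Sigma$ divides into two quarter balls $U_\pm$. Let $\xi$ be the unit normal pointing into $U_+$. By (\ref{limit}), $\nabla v|_{U_\pm}$ extends to a Lipschitz vector field $X_\pm$ on $\overline{U}_\pm$, with $\dv X_\pm=\mu_0$. Take $\varphi$ in (\ref{weak}) supported in the half ball and away from $\partial M$, and integrate by parts on each side. This gives
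\begin{align*}
\langle X_+-X_-,\xi\rangle=\lambda\qquad\text{on }\Sigma\text{ near }p .
\end{align*}
On the other hand, $p$ is a limit of points of $\partial M\cap U_+$ and of points of $\partial M\cap U_-$. So (\ref{limit}) gives $X_+(p)=X_-(p)=\nu(p)$, and the claim follows.

4. Since $\lambda=0$, problem (\ref{neumann}) does not involve $T_\epsilon$. Thus $v$ is smooth, and (\ref{limit}) holds on all of $M$ and $\partial M$. The function $|\nabla v|^2-2cv$ has zero gradient, and $|\nabla v|=1$ on $\partial M$, so $v$ is constant on $\partial M$. By a lemma of Reilly \cite{Reilly77}, a compact connected manifold with boundary is a Euclidean ball if it carries a function that is constant on the boundary and whose Hessian is a nonzero constant multiple of $g$. This completes the proof.\qed

\subsection{Proof of Corollary \ref{cor-area}}
Let $\sigma_1$ be the first nonzero Steklov eigenvalue of $\Sigma$. Under the hypotheses of the corollary, Fraser and Li \cite{FL} proved that $\sigma_1\ge k/2$. Every compact connected orientable surface of genus $\gamma$ with $b$ boundary components satisfies
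\begin{align*}
\sigma_1|\partial\Sigma|\le2\pi(\gamma+b)\qquad\text{and}\qquad\sigma_1|\partial\Sigma|\le8\pi(\gamma+1),
\end{align*}
by Fraser--Schoen \cite{FS} and Kokarev \cite{Kokarev} respectively. Hence
\begin{align*}
|\partial\Sigma|\le\frac{4\pi}{k}\min\{\gamma+b,\ 4(\gamma+1)\}.
\end{align*}
Since $\bar H\ge2k$, inequality (\ref{main-linear}) gives $|\Sigma|<|\partial\Sigma|/k$.\qed

\begin{rmk}\label{rmk-limits}
Convexity gives the sign of the boundary term in $\mathcal D$. The free boundary condition ensures that the first variation of $\Sigma$ sees only the component $\partial_\nu v$, which we prescribe. For a general boundary, or for mean curvature that is merely integrable, the same argument would require a pointwise bound on $\nabla v$. The gradient of a single layer potential is in general unbounded at the edge of the layer, so the method does not cover those cases.
\end{rmk}

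\appendix

\section{Construction of the approximating tensors}\label{appendix}

Here we prove Lemma \ref{lem-approx}. If $\Sigma$ is one-sided, we carry out the construction for its two-sided double cover and divide the resulting tensor by two. So we may assume that $F:\Sigma\to M$ has a global unit normal $\xi$.

\subsection{A collar of the hypersurface}

\begin{lem}\label{lem-collar}
There are $\delta>0$ and a local diffeomorphism $\Phi:\Sigma\times(-2\delta,2\delta)\to M$ of manifolds with boundary such that
\begin{align*}
\Phi(x,0)=F(x),\qquad\partial_z\Phi(x,0)=\xi(x),\qquad\Phi^{-1}(\partial M)=\partial\Sigma\times(-2\delta,2\delta).
\end{align*}
If $\Sigma$ is embedded, $\Phi$ may be taken injective.
\end{lem}

\begin{proof}
Choose an auxiliary metric that is a product on a collar $\partial M\times[0,r_0)$, with collar coordinate $r$. Let $\Phi(x,z)$ be the point at time $z$ on the auxiliary geodesic with initial position $F(x)$ and velocity $\xi(x)$. For $x$ near $\partial\Sigma$,
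\begin{align*}
r(\Phi(x,z))=r(F(x))+z\,dr(\xi(x)).
\end{align*}
The function $r\circ F$ is a defining function for $\partial\Sigma$, and $dr(\xi)$ vanishes on $\partial\Sigma$ by orthogonality. Hence $|dr(\xi)|\le C\,r\circ F$. For small $|z|$, the map $\Phi$ is therefore well defined and sends boundary to boundary and interior to interior. Its differential is invertible at $z=0$. The remaining claims follow from the inverse function theorem and the compactness of $\Sigma$.
\end{proof}

By compactness, the number of preimages of a point of $M$ in $\Sigma\times[-\delta,\delta]$ is bounded. Give $\Sigma\times(-2\delta,2\delta)$ the metric $\Phi^*g$, still denoted by $g$, and put
\begin{align*}
e=\frac{\nabla z}{|\nabla z|},\qquad P=g-e\otimes e .
\end{align*}
On $\{z=0\}$ we have $e=\xi$. Since $\dv e$ is the mean curvature of the level sets of $z$, the assumptions on $\Sigma$ give, for $|z|\le\delta$,
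\begin{align}\label{first-order}
|\dv e-h|\le C|z|,\qquad\text{and}\qquad|\langle e,\nu\rangle|\le C|z|\ \text{ on the boundary}.
\end{align}
Because $\nabla|\nabla z|=\nabla_e\nabla z$, we also have
\begin{align}\label{div}
\dv\big(|\nabla z|\,P\big)=\nabla|\nabla z|-\nabla_e\nabla z-(\dv e)\nabla z=-(\dv e)\nabla z .
\end{align}

\subsection{Proof of Lemma \ref{lem-approx}}

Fix a nonnegative $\psi\in C_c^\infty(-1,1)$ with integral one. For $\epsilon<\delta$ put $\psi_\epsilon(z)=\epsilon^{-1}\psi(z/\epsilon)$ and
\begin{align*}
S_\epsilon=\psi_\epsilon(z)\,|\nabla z|\,P .
\end{align*}
Let $\Phi_*S_\epsilon$ be the tensor on $M$ obtained by summing over preimages. It is smooth, since $\Phi$ is a local isometry and $S_\epsilon$ has compact support. For the same reason $\Phi_*$ commutes with the trace and the divergence.

In case (a), put $T_\epsilon=\Phi_*S_\epsilon$. In case (b), take $\Phi$ injective, so that $z>0$ on the side of $W$. Let $\chi_\epsilon\in C^\infty(M)$ equal $\int_{-\infty}^z\psi_\epsilon$ on the image of $\Phi$ and $\mathbf 1_W$ elsewhere, and put
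\begin{align*}
T_\epsilon=\Phi_*S_\epsilon+h\,\chi_\epsilon\,g .
\end{align*}
In both cases $T_\epsilon$ is a nonnegative combination of $g$ and of projections onto hyperplanes, so it is admissible. Property (iv) holds by construction.

\emph{Proof of (i).} The tensor $\Phi_*S_\epsilon$ is bounded by $C/\epsilon$, and its support has volume at most $C\epsilon$. The tensor $h\chi_\epsilon g$ is bounded. This gives the $L^2$ estimate. For $\varphi\in C^1(M)$ and $|z|\le\delta$, the fundamental theorem of calculus gives
\begin{align*}
\int_{\Sigma\times\{z\}}|\varphi\circ\Phi|\le C\int_{\Sigma\times[-\delta,\delta]}\big(|\varphi\circ\Phi|+|\partial_z(\varphi\circ\Phi)|\big)\le C\|\varphi\|_{W^{1,1}(M)} .
\end{align*}
Multiplying by $\psi_\epsilon(z)$, integrating in $z$ and using the coarea formula, we obtain the second estimate.

\emph{Proof of (ii).} Since $P\nabla z=0$, formula (\ref{div}) gives $\dv S_\epsilon=-\psi_\epsilon(z)(\dv e)\nabla z$. In case (b) we also have $\nabla\chi_\epsilon=\Phi_*(\psi_\epsilon(z)\nabla z)$. So in both cases
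\begin{align*}
\dv T_\epsilon&=\Phi_*\big((h-\dv e)\,\psi_\epsilon(z)\,\nabla z\big)&&\text{in }M,\\
(T_\epsilon\nu)^\top&=-\Phi_*\big(\psi_\epsilon(z)\,|\nabla z|\,\langle e,\nu\rangle\,e^\top\big)&&\text{on }\partial M .
\end{align*}
By (\ref{first-order}), both fields are bounded independently of $\epsilon$. Their supports have measure at most $C\epsilon$ in $M$ and in $\partial M$ respectively, which gives (ii).

\emph{Proof of (iii).} Since $\tr P=n$, the coarea formula gives
\begin{align*}
\frac1n\int_M\varphi\,\tr\Phi_*S_\epsilon=\int\psi_\epsilon(z)\int_{\Sigma\times\{z\}}\varphi\circ\Phi\;dz\to\int_\Sigma\varphi .
\end{align*}
On the boundary, $P(\nu,\nu)=1-\langle e,\nu\rangle^2$ and $|\nabla^\top z|=|\nabla z|\sqrt{1-\langle e,\nu\rangle^2}$. The coarea formula and (\ref{first-order}) then give
\begin{align*}
\beta(\Phi_*S_\epsilon)=\int\psi_\epsilon(z)\int_{\partial\Sigma\times\{z\}}\sqrt{1-\langle e,\nu\rangle^2}\;dz\to|\partial\Sigma| .
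\end{align*}
Finally, in case (b), $\chi_\epsilon\to\mathbf 1_W$ boundedly and almost everywhere, both in $M$ and on $\partial M$. This accounts for the terms containing $h$.\qed

\begin{thebibliography}{Kok14}

\bibitem[Bre23]{Brendle}
S.~Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{76} (2023), 2192--2218.

\bibitem[CW83]{CW}
H.~I. Choi and A.-N. Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. \textbf{18} (1983), 559--562.

\bibitem[Den26]{Deng}
Q.~Deng, \emph{An $L^2$ Michael--Simon inequality in manifolds with nonnegative Ricci curvature}, arXiv:2612.02235 (2026).

\bibitem[FL14]{FL}
A.~Fraser and M.~M.-C. Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014), 183--200.

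\bibitem[FS11]{FS}
A.~Fraser and R.~Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. \textbf{226} (2011), 4011--4030.

\bibitem[Kok14]{Kokarev}
G.~Kokarev, \emph{Variational aspects of Laplace eigenvalues on Riemannian surfaces}, Adv. Math. \textbf{258} (2014), 191--239.

\bibitem[KM18]{KM}
A.~V. Kolesnikov and E.~Milman, \emph{Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math. \textbf{140} (2018), 1147--1185.

\bibitem[MW24]{MW}
H.~Ma and J.~Wu, \emph{Sobolev inequalities in manifolds with nonnegative intermediate Ricci curvature}, J. Geom. Anal. \textbf{34} (2024).

\bibitem[Oss79]{Osserman}
R.~Osserman, \emph{Bonnesen-style isoperimetric inequalities}, Amer. Math. Monthly \textbf{86} (1979), 1--29.

\bibitem[Rei77]{Reilly77}
R.~C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

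\bibitem[Rei80]{Reilly80}
R.~C. Reilly, \emph{Geometric applications of the solvability of Neumann problems on a Riemannian manifold}, Arch. Rational Mech. Anal. \textbf{75} (1980), 23--29.

\bibitem[Sch14]{Schneider}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem[Whi09]{White}
B.~White, \emph{Which ambient spaces admit isoperimetric inequalities for submanifolds?}, J. Differential Geom. \textbf{83} (2009), 213--228.

\end{thebibliography}

\end{document}
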